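# Listing Minimal k-Connected Spanning Subgraphs with Polynomial Delay and Polynomial Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We list the inclusion-minimal k-edge-connected spanning subgraphs of an undirected graph with polynomial delay and polynomial space, even when k is part of the input. We do the same for k-vertex-connectivity for every fixed k. For general graphs and k ≥ 2, only incremental polynomial time was known. The edge-connectivity proof uses a property of the cuts that certify minimality, which resembles the subset-disjoint property of Tada and Haraguchi.

## 1. Introduction

A listing algorithm has *polynomial delay* if the time before the first output, between consecutive outputs, and after the last output is polynomial in the input size. It runs in *incremental polynomial time* if its first N outputs take time polynomial in the input size and N. The second guarantee is much weaker, since N can be exponential.

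### Previous results

The minimal connected spanning subgraphs are the spanning trees, which can be listed with polynomial delay [7]. For higher connectivity the best results were as follows.

- Khachiyan, Boros, Borys, Elbassioni, Gurvich and Makino [3] listed minimal 2-vertex-connected spanning subgraphs in incremental polynomial time.
- Boros, Borys, Gurvich and Rudolf [2] listed N minimal 3-vertex-connected spanning subgraphs of an m-edge graph in time O(N²m² log N + N²m³).
- Boros et al. [1] obtained incremental polynomial time for k-edge-connectivity with arbitrary k, and for k-vertex-connectivity with fixed k. Nutov [6] obtained incremental polynomial time for a wider class of problems, including directed connectivity and undirected Steiner networks.
- Kobayashi, Kurita and Wasa [4] obtained polynomial delay for minimal 2-edge-connected spanning subgraphs of *planar* graphs, using exponential space.

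Without the minimality requirement, polynomial delay is known for k-edge-connected spanning subgraphs [10]. With it, polynomial delay in general graphs was, to our knowledge, open for every k ≥ 2 and for both kinds of connectivity.

### New results

We solve the more general augmentation problem. The input is an undirected graph (V, F ∪ E) with n ≥ 2 vertices and m edges. The edges are partitioned into *fixed* edges F and *optional* edges E.

**Theorem 1.** Given a loopless multigraph and an integer k ≥ 1, all inclusion-minimal sets X ⊆ E such that (V, F ∪ X) is k-edge-connected can be listed without repetition, with delay O(knm⁵) and space O(nm³).

**Theorem 2.** Given a simple graph and an integer k ≥ 1, all inclusion-minimal sets X ⊆ E such that (V, F ∪ X) is k-vertex-connected can be listed without repetition, with delay and space $m^{O(k3^k)}$. Both bounds are polynomial for every fixed k.

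Both algorithms are deterministic. Taking F = ∅ gives the minimal spanning subgraphs. Taking F to be a spanning tree and k = 2 in Theorem 1 gives all minimal tree augmentations. We have not optimised the exponents.

### Method

Tada and Haraguchi [8] list 2-connected *induced* subgraphs by finding blocks that every smaller solution either contains or avoids. This *subset-disjoint* property lets them treat each block as a single element.

Our solutions form an antichain, so the property says nothing about them directly. A similar property appears in the cuts that certify that an edge cannot be deleted. Repairing a solution after the loss of an edge produces a chain of cuts, which divides V into blocks. For edge-connectivity we show that a certificate can be chosen to contain or avoid everything beyond one block. The global minimality test then becomes a test on two consecutive repair edges. For vertex-connectivity we replace this exact statement by tables on the small boundaries between blocks.

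The search tree in Section 3 follows Tsukiyama et al. [9] and Lawler, Lenstra and Rinnooy Kan [5]. Section 4 is a version of the listing of minimal repairs in [1, 6]. The new step, in Sections 5 and 6, is to generate *only* those repairs that give children in the search tree.

## 2. Cuts

We identify a spanning subgraph with its edge set. A *cut* is an ordered pair C = (A, B) of disjoint nonempty vertex sets. In the *edge model* (Theorem 1) we require A ∪ B = V. In the *vertex model* (Theorem 2) we do not.

An edge *crosses* C if it joins A to B. The *order* of C in an edge set J is

$$w_J(C)=|V\setminus(A\cup B)|+|\{z\in J: z\text{ crosses }C\}|.$$

Call J *feasible* if every cut has order at least k. In the edge model this is k-edge-connectivity. In the vertex model it is k-vertex-connectivity, by Menger's theorem.

Let J be feasible. A cut is *tight* in J if its order is exactly k. An edge x ∈ J is *critical* in J if J − x is infeasible. Equivalently, x crosses a tight cut of J.

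We may assume that F ∪ E is feasible, since otherwise there is nothing to list. In particular, k ≤ m and n ≤ m + 1.

## 3. A search tree without dead ends

Write $E=\{e_1,\dots,e_r\}$, and fix an order of the two ends of each edge. For 0 ≤ i ≤ r put
$$F_i=F\cup\{e_{i+1},\dots,e_r\}.$$
Let $\mathcal S_i$ be the family of minimal sets $X\subseteq\{e_1,\dots,e_i\}$ for which $F_i\cup X$ is feasible. Thus $\mathcal S_0=\{\emptyset\}$, and $\mathcal S_r$ is the family to be listed.

The nodes at level i of the search tree are the members of $\mathcal S_i$. For i ≥ 1, the *parent* of $Z\in\mathcal S_i$ is defined as follows.

- If $e_i\in Z$, the parent is $Z-e_i$.
- Otherwise, scan Z in a linear order ≺. Delete the scanned edge whenever the remaining edges of Z, together with $F_{i-1}$, are feasible. The parent is the set that is left.

The order ≺ may be any function of (i, Z), and we choose it later. In both cases the parent belongs to $\mathcal S_{i-1}$.

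Fix $X\in\mathcal S_{i-1}$ and put
$$e=e_i=uv,\qquad H=F_i\cup X,\qquad L=\{e_1,\dots,e_{i-1}\}\setminus X.$$
Then H + e is feasible, and every edge of X is critical in it.

**Lemma 3.** If H is feasible, the only child of X is X itself. Otherwise its children are X + e and the sets X ∪ Y, with Y ⊆ L, that satisfy the following conditions.

- **(a)** Y is minimal such that H ∪ Y is feasible.
- **(b)** Every x ∈ X is critical in H ∪ Y.
- **(c)** Every x ∈ X is critical in (H + e) ∪ {y ∈ Y : x ≺ y}.

Here ≺ is the scan order of X ∪ Y.

*Proof.* Every child contains X. If H is feasible, then $X\in\mathcal S_i$, its scan deletes nothing, and no other member of $\mathcal S_i$ contains X.

Suppose H is infeasible. Then $X+e\in\mathcal S_i$, and it is the only child containing e. Conditions (a) and (b) say exactly that $X\cup Y\in\mathcal S_i$.

Consider the scan of X ∪ Y. As long as no edge of X has been deleted, every scanned edge of Y is deleted, because H + e is feasible. Hence, if the scan reaches x ∈ X with X intact, the current graph is the one in (c). The scan therefore returns X exactly when (c) holds. ∎

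Call Y *admissible* if it satisfies (a)–(c).

Every node at a level less than r has a child. Depth-first search therefore reaches each solution once, and makes at most 2r moves between consecutive solutions.

At each node with H infeasible, we will construct an acyclic digraph whose source–sink paths correspond bijectively to the admissible sets. Once the vertices that cannot reach the sink are deleted, backtracking lists these paths with delay linear in the size of the digraph. This gives the following.

**Reduction.** Suppose that, at every node, testing H and constructing the digraph take time at most T and space at most S. Then all solutions can be listed with delay O(mT) and space O(mS).

From now on, H is infeasible.

## 4. Minimal repairs are paths

Since H + e is feasible, every cut of order less than k in H has order k − 1 and is crossed by e. Let 𝒟 be the family of these cuts (A, B), oriented so that u ∈ A and v ∈ B. Then H ∪ Y is feasible exactly when Y *covers* 𝒟, meaning that every member of 𝒟 is crossed by an edge of Y.

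For C = (A, B) and C′ = (A′, B′) in 𝒟, write C ≤ C′ if A ⊆ A′ and B ⊇ B′. Define
$$C\wedge C'=(A\cap A',\,B\cup B'),\qquad C\vee C'=(A\cup A',\,B\cap B').$$
Both are cuts. Each edge crosses at most as many of C ∧ C′ and C ∨ C′ as it does of C and C′. The vertex terms of the two pairs have the same sum. Hence
$$w_H(C\wedge C')+w_H(C\vee C')\le 2k-2.$$
Each term is at least k − 1, so 𝒟 is closed under ∧ and ∨. In particular, it has a least member.

Suppose y = ab crosses C = (A, B) ∈ 𝒟, with a ∈ A. A cut (A′, B′) ≥ C is not crossed by y exactly when b ∉ B′. The members of 𝒟 of this kind form a family that is closed upwards and under ∧. If the family is nonempty, call its least member next(C, y). It is strictly greater than C.

A *state* is a pair (C, y) in which y ∈ L crosses C ∈ 𝒟. Define an acyclic digraph Γ on the states, a source and a sink. It has an arc

- from the source to every state (min 𝒟, y);
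- from (C, y) to every state (next(C, y), y′) such that y′ does not cross C;
- from (C, y) to the sink if next(C, y) is undefined.

A *track* is a source–sink path of Γ. We write it as $(C_1,y_1),\dots,(C_t,y_t)$, where $C_j=(A_j,B_j)$.

**Lemma 4.** The map sending a track to $Y=\{y_1,\dots,y_t\}$ is a bijection onto the sets Y ⊆ L satisfying (a). On a track, $y_l$ crosses $C_j$ if and only if l = j, and $y_{j+1}$ has no end in $A_j$.

*Proof.* Call a sequence of states a *run* if $C_1=\min\mathcal D$, each $C_{j+1}$ equals $\mathrm{next}(C_j,y_j)$, and $\mathrm{next}(C_t,y_t)$ is undefined. By induction on j, every run satisfies:

(∗) Each C ∈ 𝒟 crossed by none of $y_1,\dots,y_{j-1}$ satisfies $C\ge C_j$.

Hence the edges of a run cover 𝒟. By upward closure, $y_l$ crosses no $C_j$ with j > l. In particular, the edges of a run are distinct.

On a track, $y_{j+1}$ has an end in $B_{j+1}\subseteq B_j$ and does not cross $C_j$. It therefore has no end in $A_j$ and crosses none of $C_1,\dots,C_j$. So $y_j$ is the only edge of Y crossing $C_j$. It follows that Y is a minimal cover and that Y determines the track.

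Conversely, let Y be a minimal cover. Construct a run by always choosing some $y_j\in Y$ that crosses $C_j$. Its edges cover 𝒟, so they are all of Y.

Suppose that some $y_{j+1}$ crosses $C_j$. By minimality there are D, D′ ∈ 𝒟 crossed, among the edges of Y, only by $y_j$ and only by $y_{j+1}$, respectively. By (∗), both cuts are at least $C_j$. Thus each of the two edges has an end that lies in the first side of both D and D′.

Some edge of Y crosses D ∨ D′. It crosses D or D′, so it is $y_j$ or $y_{j+1}$. Its other end lies in the second side of D ∨ D′, hence in the second side of both D and D′. So it crosses both, a contradiction. The run is therefore a track. ∎

For a track, put
$$K=H\cup Y,\qquad A_0=\emptyset,\qquad A_{t+1}=V,\qquad P_j=A_{j+1}\setminus A_j\quad(0\le j\le t).$$
The *blocks* $P_j$ partition V. Each $C_j$ is tight both in K and in H + e.

Number the arcs of the track from 0 to t. Arc j determines $A_j$, $A_{j+1}$, $y_j$ and $y_{j+1}$. The undefined edges $y_0$ and $y_{t+1}$ are omitted from all formulas.

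It remains to enforce (b) and (c).

## 5. Edge-connectivity

We identify a cut with its first side T and write $d_J(T)$ for its order. A *uv-set* contains u but not v. We use the standard identities
$$d(S)+d(T)=d(S\cap T)+d(S\cup T)+2d(S\setminus T,\,T\setminus S),$$
$$d(S)+d(T)=d(S\setminus T)+d(T\setminus S)+2d(S\cap T,\,V\setminus(S\cup T)),$$
where d(·,·) counts the edges between two sets. They have two consequences.

**Uncrossing.** Let S and T be tight in a feasible graph. Suppose that the four *corners* S ∩ T, S∖T, T∖S and V∖(S ∪ T) are nonempty. Then all four are tight, and no edge joins S ∩ T to V∖(S ∪ T).

**𝒟 is a chain.** If S, T ∈ 𝒟 were incomparable, we would have $d_H(S\setminus T)+d_H(T\setminus S)\le 2k-2$. But e crosses neither difference, so each term is at least k.

By Lemma 4, on a track the edge $y_j$ joins $P_{j-1}$ to $P_j$.

### 5.1 Subset-disjoint certificates

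Say that T *respects* R if R ⊆ T or R ∩ T = ∅.

**Lemma 5.** Let I ⊆ J be feasible edge sets. Let R be tight in I and crossed by at most one edge of J∖I. Suppose x ∈ I has no end in R and crosses a tight set T of J. Then one of
$$T,\qquad T\setminus R,\qquad (V\setminus T)\setminus R$$
is tight in J, is crossed by x, and respects R.

*Proof.* Since I is feasible, T is tight in I and no edge of J∖I crosses T.

Assume T does not respect R. The ends of x lie outside R and on opposite sides of T, so all four corners of T and R are nonempty. By uncrossing, T∖R and (V∖T)∖R are tight in I. The edge x crosses both.

An edge of J∖I that crosses one of these two sets must cross R, since it does not cross T. There is at most one such edge. It has only one end outside R, so it crosses at most one of the two sets. The other set is tight in J. ∎

Note that if T respects a set R′ disjoint from R, then all three sets in Lemma 5 respect R′.

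**Lemma 6.** For a track, every tight uv-set T of K is comparable under inclusion with every $A_j$.

*Proof.* Suppose T and $A_j$ are incomparable. Then 1 ≤ j ≤ t. All four corners are nonempty, because u lies in both sets and v in neither.

By uncrossing, $T\setminus A_j$ and $A_j\setminus T$ are tight in K. Neither is crossed by e, so both already have order at least k in H. Hence no edge of Y crosses either of them.

Since $y_j$ crosses $A_j$, it must then join $A_j\cap T$ to $V\setminus(A_j\cup T)$. This contradicts uncrossing. ∎

### 5.2 The scan order

An edge of X can cross many of the sets $A_j$, so condition (c) could depend on many edges of Y. We choose the scan order to prevent this.

For $Z\in\mathcal S_i$ with e ∉ Z, and z ∈ Z, let key(z) be the largest size of a tight uv-set of $F_i\cup Z$ crossed by z. If there is no such set, put key(z) = 0. **Scan Z by increasing key, breaking ties by index.** This order depends only on (i, Z), as required.

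Now let Z = X ∪ Y for a track, so that $F_i\cup Z=K$. The definitions of key and ≺ make sense even if (b) fails.

The *stage* of an edge is the largest j such that the edge has an end in $P_j$. Thus $y_j$ has stage j, and its key is positive.

**Lemma 7.** Suppose z ∈ Z has stage j and positive key. Then a set T attaining key(z) satisfies $A_j\subseteq T\subsetneq A_{j+1}$. In particular,
$$|A_j|\le \mathrm{key}(z)<|A_{j+1}|.$$

*Proof.* We use Lemma 6 throughout. Both ends of z lie in $A_{j+1}$, so T does not contain $A_{j+1}$. Hence $T\subsetneq A_{j+1}$.

If z crosses $A_j$, then $|T|\ge|A_j|$ by maximality, so $T\supseteq A_j$. Otherwise both ends of z lie outside $A_j$. One of them is in T, so again $T\supseteq A_j$. ∎

### 5.3 The conditions are local

**Lemma 8.** Let x ∈ X have stage j on a track. Whether x satisfies both (b) and (c) can be decided from H, e and arc j alone, in time O(km).

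*Proof.* Put $R_j=V\setminus A_{j+1}$ and $H_j=H+y_j+y_{j+1}$. The edges $y_l$ with l < j lie inside $A_j$, and those with l > j + 1 lie inside $R_j$. Hence
$$d_K(T)=d_{H_j}(T)\quad\text{whenever } T \text{ respects } A_j \text{ and } R_j.\tag{1}$$

*Condition (b).* We claim that x is critical in K if and only if it crosses a set T that respects $A_j$ and $R_j$ and has $d_{H_j}(T)=k$.

Sufficiency follows from (1). For necessity, take $T=A_j$ if x crosses $A_j$. Otherwise x has no end in $A_j\cup R_j$. Start with any tight set of K crossed by x. Apply Lemma 5 with I = J = K, first to $A_j$ and then to $R_j$, skipping either set if it is empty. The result respects both sets, and (1) proves the claim.

*Keys.* Let z ∈ Z have stage j. By Lemma 7 and (1), key(z) is the largest size of a uv-set T crossed by z such that
$$A_j\subseteq T\subseteq A_{j+1},\qquad d_{H_j}(T)=k.$$
It is 0 if there is no such set. So arc j determines key(x) and $\mathrm{key}(y_j)$.

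*Condition (c).* Assume that x satisfies (b).

If key(x) = 0, then x crosses a tight set of K that e does not cross. This set is tight in K + e, and hence in every feasible subgraph of K + e. So (c) holds.

If key(x) > 0, Lemma 7 gives $y_l\prec x$ for l < j and $x\prec y_l$ for l > j. The set
$$Y_x=\{y\in\{y_j,y_{j+1}\}:x\prec y\}$$
is therefore determined by arc j. The graph in (c) is
$$J=(H+e)\cup Y_x\cup\{y_{j+2},\dots,y_t\}.$$

If $R_j$ is nonempty, it is tight in H + e, and $y_{j+1}$ is the only edge of Y crossing it. By Lemma 5 with I = H + e, the edge x is critical in J if and only if it crosses a tight set of J that respects $R_j$. This equivalence is trivial when $R_j$ is empty.

No set respecting $R_j$ is crossed by any of $y_{j+2},\dots,y_t$. So (c) holds exactly when x crosses a set that respects $R_j$ and has order k in $(H+e)\cup Y_x$.

*Running time.* Each of the two existence tests is a minimum-cut computation between the ends of x, after contracting each set that must be respected.

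To compute the key of z = ab, find the largest source side of a minimum cut separating $A_j\cup\{u,a\}$ from $R_j\cup\{v,b\}$ in $H_j$. Do this for both orders of a and b. Discard a case if the two sets meet or the cut has order greater than k. The largest source side is read from the residual graph of a maximum flow.

Every flow computation can stop after k + 1 augmentations, so it takes time O(km). ∎

### 5.4 Proof of Theorem 1

The members of 𝒟 are the minimum u–v cuts of H. They form a chain, so each is the smallest member containing some vertex. Thus n flow computations find all of them. The digraph Γ has O(nm) vertices and O(nm²) arcs.

Delete all arcs that lie on no track. Each remaining arc specifies sets $A_j$ and $A_{j+1}$, and hence the edges of X of stage j. Delete the arc if one of these edges fails the test of Lemma 8.

On a given track, every edge of X has exactly one stage. So a track survives exactly when (b) and (c) hold. By Lemma 4, the surviving tracks correspond bijectively to the admissible sets.

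The construction takes time O(nm² · m · km) = O(knm⁴) and space O(nm²). The reduction in Section 3 gives delay O(knm⁵) and space O(nm³). ∎

## 6. Vertex-connectivity

In the vertex model we scan edges by increasing index. Different blocks now interact through separator vertices, and we record this interaction in tables.

### 6.1 The size of Γ

If (A, B) ∈ 𝒟, then H[A] is connected. Indeed, a component A′ avoiding u would give a cut (A′, (A∖A′) ∪ B) that has order at most k − 1 in H and is not crossed by e.

Therefore A is the component of u after deleting the k − 1 vertices and edges counted by $w_H(A,B)$. These elements determine the cut. So $|\mathcal D|\le(n+m)^{k-1}$, and exhaustive search constructs Γ in time $m^{O(k)}$.

### 6.2 Boundaries

Fix a track. For 1 ≤ j ≤ t, let $W_j$ consist of

- the vertices of $V\setminus(A_j\cup B_j)$, and
- the ends in $B_j$ of the edges of $H+e+y_j$ that cross $C_j$.

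This set depends only on the state $(C_j,y_j)$. It is disjoint from $A_j$ and has at most k + 1 vertices. Put $W_0=W_{t+1}=\emptyset$. By Lemma 4, every neighbour of $A_j$ in K + e lies in $A_j\cup W_j$.

Put $U_j=P_j\cup W_{j+1}$. We claim that
$$W_j\subseteq U_j.\tag{2}$$
This is clear for j = 0 and j = t. For other j, a vertex $w\in W_j\setminus U_j$ would lie in $B_{j+1}\subseteq B_j$. It would thus be the end in $B_j$ of an edge of $H+e+y_j$ crossing $C_j$. That edge also crosses $C_{j+1}$, so it is not $y_j$. It therefore belongs to H + e, which puts w in $W_{j+1}$, a contradiction.

Let $E_j$ be the set of edges of K + e with an end in $P_j$ and no end in $A_j$. The sets $E_0,\dots,E_t$ partition K + e, and every edge of $E_j$ has both ends in $U_j$. By Lemma 4, $E_j\cap Y=\{y_{j+1}\}$ for j < t, and $E_t\cap Y=\emptyset$. So arc j determines $U_j$ and $E_j$.

### 6.3 Tables

Define
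$$G_0=K,\qquad G_h=(H+e)\cup\{e_g\in Y:g>h\}\quad(1\le h\le r).$$
Conditions (b) and (c) say that each $x=e_h\in X$ is critical in both $G_0$ and $G_h$.

For a labelling φ: V → {0, 1, 2}, let $c_{j,h}(\varphi)$ be the number of vertices of $P_j$ labelled 1, plus the number of edges of $E_j\cap G_h$ whose ends are labelled 0 and 2. This function is determined by arc j and depends only on the labels in $U_j$.

When labels 0 and 2 both occur, $\sum_j c_{j,h}(\varphi)$ is the order in $G_h$ of the cut $(\varphi^{-1}(0),\varphi^{-1}(2))$. Hence x = ab ∈ X is critical in $G_h$ exactly when this sum is at most k for some φ with φ(a) = 0 and φ(b) = 2.

Write min* for a minimum truncated at k + 1. For a labelling σ of $W_j$, define
$$\lambda_j(h,\sigma)=\min\nolimits^*_{\varphi|W_j=\sigma}\ \sum_{l<j}c_{l,h}(\varphi),\qquad
\rho_j(h,\sigma)=\min\nolimits^*_{\varphi|W_j=\sigma}\ \sum_{l\ge j}c_{l,h}(\varphi).$$
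In particular, $\lambda_0=0$ and $\rho_{t+1}=0$.

The terms with l < j involve only labels in $A_j\cup W_j$. The terms with l > j involve only labels outside $A_{j+1}$. By (2), once the labels in $U_j$ are fixed, these two groups of terms can be minimised independently. Truncation commutes with these operations because all terms are nonnegative. With φ now ranging over labellings of $U_j$, we obtain
$$\lambda_{j+1}(h,\tau)=\min\nolimits^*_{\varphi|W_{j+1}=\tau}\big[\lambda_j(h,\varphi|W_j)+c_{j,h}(\varphi)\big],\tag{3}$$
$$\rho_j(h,\sigma)=\min\nolimits^*_{\varphi|W_j=\sigma}\big[c_{j,h}(\varphi)+\rho_{j+1}(h,\varphi|W_{j+1})\big].\tag{4}$$
For the same reason, an edge $x=ab\in X\cap E_j$ is critical in $G_h$ if and only if
$$\min_{\varphi(a)=0,\ \varphi(b)=2}\big[\lambda_j(h,\varphi|W_j)+c_{j,h}(\varphi)+\rho_{j+1}(h,\varphi|W_{j+1})\big]\le k.\tag{5}$$

To evaluate (3)–(5), try the at most $3^{2k+2}$ labellings of $W_j\cup W_{j+1}$. For each one, what remains is a minimum-cut problem. Delete the vertices prescribed to have label 1, whose cost is fixed. Then separate the vertices prescribed 0 from those prescribed 2, paying one for each deleted edge or unprescribed vertex. So each expression can be evaluated in time $9^k m^{O(1)}$.

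A *table on W* is a function
$$\{0,\dots,r\}\times\{0,1,2\}^W\to\{0,\dots,k+1\}$$
that is nonincreasing in its first argument on {1, …, r}. Since $G_1\supseteq\dots\supseteq G_r$, both $\lambda_j$ and $\rho_j$ are tables on $W_j$.

A nonincreasing function from {1, …, r} to {0, …, k + 1} is specified by k + 1 thresholds in {0, …, r}. So the number of tables on $W_j$ is at most
$$\big((k+2)(r+1)^{k+1}\big)^{3^{k+1}}=m^{O(k3^k)}.$$

### 6.4 Proof of Theorem 2

Construct Γ* by replacing each state (C, y) of Γ with all tuples (C, y, λ, ρ), where λ and ρ are tables on the boundary of that state. The source carries only the table $\lambda_0=0$. The sink carries only the table $\rho_{t+1}=0$.

For each arc of Γ, join a copy of its tail to a copy of its head when both of the following hold.

1. The tables satisfy (3) and (4). Equation (4) is omitted at the source, and (3) is omitted at the sink.
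2. For every $x=e_g\in X\cap E_j$, where $E_j$ is the edge set determined by the arc, inequality (5) holds for h = 0 and for h = g.

The digraph Γ* is acyclic, and each of its source–sink paths projects to a track. Along a given track, (3) determines the λ-tables from left to right, and (4) determines the ρ-tables from right to left. So exactly one choice of tables satisfies the first requirement, namely the true tables $\lambda_j$ and $\rho_j$. By (5), that choice satisfies the second requirement exactly when (b) and (c) hold.

The source–sink paths of Γ* therefore correspond bijectively to the admissible sets. The digraph can be built in time and space $m^{O(k3^k)}$. The reduction in Section 3 completes the proof. ∎

## 7. Remaining questions

Theorem 2 does not give polynomial delay when k is part of the input. Neither theorem covers digraphs, where the deficient cuts need not form a chain and can be exponentially many even for k = 1. We leave both cases open.
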